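\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage[hypertexnames=false,hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\dist}{\delta}
\newcommand{\len}{\ell}
\newcommand{\hop}{\operatorname{hop}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Solve}{\textnormal{\textsc{Solve}}}

\title{Deterministic Parallel APSP via Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Karczmarz and Sankowski [SODA'21] that, for every
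$d\in[1,n]$, all-pairs shortest paths in a digraph with arbitrary real weights can be found
deterministically with $\Ot(nm+(n/d)^3)$ work and $\Ot(d)$ depth.

The original proof relies on the derandomized parallel set cover algorithm of Berger, Rompel,
and Shor to select hubs, that is, vertices hitting the long shortest paths. We show that no
such tool is needed. Once the vertices are numbered $1,\ldots,n$, each hub set can be taken to
be a union of $O(\log^2 n)$ arithmetic progressions, chosen greedily one at a time. The whole
algorithm is a four-step recursion. Its analysis uses no outside results except parallel
sorting and Chebyshev's bound on the number of primes.
\end{abstract}

\section{Introduction}

In the \emph{all-pairs shortest paths} (APSP) problem we are given a weighted digraph with $n$
vertices and $m$ edges, and we ask for the distance from every vertex to every other vertex.
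We consider real, possibly negative, weights. A parallel algorithm for the problem is measured
by its \emph{work}, the number of operations it executes, and by its \emph{depth}, the length of
the longest sequence of operations each of which must wait for the previous one. Throughout,
$\Ot(\cdot)$ hides factors polylogarithmic in~$n$.

Two classical algorithms sit at opposite extremes. Johnson's algorithm~\cite{Johnson77} needs
only $\Ot(nm)$ work, but its depth is at least linear. Repeated min-plus squaring has
polylogarithmic depth, but spends $\Ot(n^3)$ work however sparse the graph is. Intermediate
bounds were obtained by Ullman and Yannakakis~\cite{UllmanY91} for transitive closure and by
Bringmann, Hansen, and Krinninger~\cite{BringmannHK17} for a single source. For APSP, Karczmarz
and Sankowski~\cite{KarczmarzS21} found a deterministic trade-off between the two extremes.

\subsection{Our Results and Related Work}

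We give a simpler proof of the main theorem of~\cite{KarczmarzS21}.

\begin{restatable}{theorem}{tapsp}\label{t:apsp}
  Given a digraph $G$ with real edge weights and a parameter $d\in[1,n]$, one can
  deterministically solve APSP in $G$, or report that $G$ has a negative cycle, using
  $\Ot(nm+(n/d)^3)$ work and $\Ot(d)$ depth.
\end{restatable}

As in the original, the weights are only added and compared. We do not revisit the other results
of~\cite{KarczmarzS21}, on shortest negative cycles and on planar graphs.

The proof in~\cite{KarczmarzS21} is built on \emph{$h$-hub sets}: sets of $\Ot(n/h)$ vertices that hit
a shortest path between any two vertices that are $h$ hops apart. A random set of this size
works~\cite{UllmanY91}, and the difficulty is to find one deterministically and in parallel.
Karczmarz and Sankowski reduce this task to a general hitting set problem, which they pass to the
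algorithm of Berger, Rompel, and Shor~\cite{BergerRS94}. That algorithm is a substantial result in
its own right. It approximates arbitrary set cover instances by a randomized procedure, which is
analyzed under pairwise independence and then derandomized. Our main contribution is to remove it
from the proof. Its place is taken by a greedy loop with $O(\log^2 n)$ iterations, which we
analyze in full by one double count (Lemma~\ref{l:hitting}).

The overall plan is not ours. Growing a hierarchy of hub sets level by level, with Bellman-Ford runs
from the current hubs, is due to~\cite{KarczmarzS21}. Passing distances down such a hierarchy goes
back to Bernstein~\cite{Bernstein16}, and squaring a matrix indexed by hubs
to~\cite{UllmanY91,BringmannHK17}. The idea of hitting only paths that join two earlier hubs appears,
with the sequential greedy algorithm, in the double pivot framework of Bil\`o, Choudhary, Cohen,
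Friedrich, and Schirneck~\cite{BiloCCFS22}. Our count of collisions modulo primes is the one behind
Gallagher's larger sieve~\cite{Gallagher71} and the hashing of Fredman, Koml\'os, and
Szemer\'edi~\cite{FredmanKS84}. Searching a small sample space exhaustively in each round is a
standard way to derandomize~\cite{KarpW85,Luby86}. What we add is the observation that these ideas
fit together: hub-to-hub paths are so few that an exhaustive search over residue classes is
affordable.

\subsection{Further Related Work}

Deterministic hub sets were used earlier by Zwick~\cite{Zwick02}, who called them bridging sets.
Ghaffari and Grunau~\cite{GhaffariG25} and Ghaffari and Jiang~\cite{GhaffariJ26} have recently
developed deterministic parallel algorithms for general hitting set and set cover problems. Their
goal is to remove polylogarithmic overheads from the work. We go in the opposite direction, and
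accept an overhead of about~$h$ for sets of size~$h$ in exchange for a very short argument.

\subsection{Technical Overview}

A call of our recursive procedure receives an $h$-hub set $H$ of size $\Ot(n/h)$ and returns all
distances from and to $H$. It can afford $O(h)$ Bellman-Ford steps per hub, since these cost
$\Ot(nm)$ work and $\Ot(h)$ depth altogether. It uses them once to build a $3h$-hub set $H'$, on
which it recurses, and once more to extend the distances from $H'$ to $H$. When $h$ reaches $d$,
there are few enough hubs to use repeated squaring instead of recursing.

\paragraph{Choosing the hubs.}
We may assume that a shortest path of $3h$ hops has a hub in its first third and a hub in its last
third. So $H'$ only has to hit paths of at least $h$ hops that join two vertices of~$H$, one path for
each pair. There are $\Ot(n^2/h^2)$ of these, and we may spend $\Ot(h^2)$ work on each.

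Now consider the residue classes modulo primes of size about $h\log n$. Each has $\Ot(n/h)$ vertices.
There are only $\Ot(h^2)$ of them, so we can test every class against every path. Finally, any $h$
distinct vertices meet an $\Omega(1/\log n)$ fraction of the classes. Hence $O(\log^2 n)$ greedily
chosen classes hit all the paths. With so few iterations, the greedy loop need not be parallelized.

\paragraph{Comparison to the proof of~\cite{KarczmarzS21}.}
The original construction hits paths from the hubs to \emph{all} vertices. There can be about $n^2/h$
such paths, so exhaustive search would cost about $n^2h$, which is too much for sparse graphs. This
is why it needs a hitting set algorithm with near-linear work and we do not. We also shorten the rest
of the argument. All three of our lemmas on shortest paths follow from one rerouting observation, no
auxiliary edges are added to $G$, and negative cycles are handled by a single test at the end rather
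than by an invariant at every level.

\section{Preliminaries}

Let $G=(V,E)$ with $V=\{1,\ldots,n\}$ and $n\geq 2$. Isolated vertices can be discarded, so we assume
$n\leq 2m$. Logarithms are to base $2$. A \emph{path} may repeat vertices and may have no edges. Its
edges are also called \emph{hops}.

We break ties in the usual way. An edge of real weight $x$ gets the \emph{length} $(x,1)$. Lengths are
added coordinatewise and compared lexicographically, and $0$ stands for $(0,0)$. We write $\len(e)$ and
$\len(P)$ for the lengths of an edge and of a path. We write $\dist^k(u,v)$ for the least length of a
$u\to v$ path with at most $k$ hops, or $\infty$ if there is none.

Suppose $G$ has no negative cycle. Then every cycle has length strictly greater than $0$, so shortest
paths exist between reachable pairs and are simple. Let $\dist(u,v)$ be the length of a shortest
$u\to v$ path, or $\infty$ if there is none. Its first coordinate is the ordinary distance. Its second
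coordinate, denoted $\hop(u,v)$, is the number of hops of \emph{every} shortest $u\to v$ path. A subpath
of a shortest path is shortest, and exchanging it for another shortest path with the same endpoints
keeps the whole path shortest.

\paragraph{Parallel model.}
We use the work-depth model of~\cite{KarczmarzS21}. A list of $k$ items can be sorted deterministically
with $O(k\log^2 k)$ work and $O(\log^2 k)$ depth~\cite{Batcher68}. Within the same bounds we can
therefore take minima, remove duplicates, and find the most frequent item.

\paragraph{Bellman-Ford algorithm.}
Given initial labels $\lambda_0(v)$ for $v\in V$, the $i$-th \emph{step} computes, for all $v$ in parallel,
\[
  \lambda_i(v)=\min\Bigl(\lambda_{i-1}(v),\ \min_{uv\in E}\bigl(\lambda_{i-1}(u)+\len(uv)\bigr)\Bigr).
\]
This takes $\Ot(m)$ work and $\polylog n$ depth. By induction on $k$,
\begin{equation}\label{e:bf}
  \lambda_k(v)=\min_{z\in V}\bigl(\lambda_0(z)+\dist^k(z,v)\bigr).
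\end{equation}
A run \emph{from $s$} starts with label $0$ at $s$ and $\infty$ elsewhere, and so yields
$\dist^k(s,\cdot)$. If each step records which terms attain the minima, then a path with at most $k$ hops
and length $\dist^k(s,v)<\infty$ can be traced back from $v$ in $O(k)$ time. All this holds even if $G$ has
negative cycles.

\paragraph{Primes.}
We need the following classical estimate.

\begin{fact}[Chebyshev; see {\cite[Chapter~2]{AignerZ}}]\label{f:primes}
  There is a constant $c\in(0,1/2]$ such that, for every integer $Q\geq 2$, the interval $(Q,2Q]$ contains
  at least $cQ/\log Q$ primes.
\end{fact}

\section{A Parallel APSP Algorithm}

Until the proof of Theorem~\ref{t:apsp}, all statements about shortest paths assume that $G$ has no
negative cycle. We use the hub sets of~\cite{KarczmarzS21} in the following form.

\begin{definition}
  For an integer $h\geq 1$, a set $H\subseteq V$ is an \emph{$h$-hub set} if, whenever $\hop(u,v)=h$, some
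  shortest $u\to v$ path contains a vertex of $H$.
\end{definition}

Note that $V$ is a $1$-hub set, and that reversing all edges of $G$ does not change which sets are $h$-hub
sets. Applying the definition to the endpoints of a subpath, and exchanging that subpath, gives the
following.

\begin{observation}[Rerouting]\label{o:reroute}
  Let $H$ be an $h$-hub set. Any $h$ consecutive hops of a shortest path can be replaced by $h$ hops that
  visit $H$, so that the result is again a shortest path with the same endpoints.
\end{observation}

\subsection{The Algorithm}

The procedure $\Solve(H,h)$ expects an $h$-hub set $H$. It returns the distances from $s$ and to $s$ for
every $s\in H$. To solve APSP we call $\Solve(V,1)$.

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
$\Solve(H,h)$:
\begin{enumerate}[label=(\arabic*),itemsep=3pt,topsep=4pt]
  \item\label{s:explore}
    Run $3h$ Bellman-Ford steps from each $s\in H$. For all $s,t\in H$ with $\dist^{3h}(s,t)<\infty$, trace
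    back an $s\to t$ path $P_{st}$ of that length with at most $3h$ hops.
  \item\label{s:base}
    If $h\geq d$, set $H':=H$. Square the matrix $(\dist^{3h}(s,t))_{s,t\in H}$ under the min-plus product
    $\lceil\log n\rceil$ times, and call the result $D$.
  \item\label{s:recurse}
    If $h<d$, take $h$ distinct vertices from each $P_{st}$ that has this many, and let $H'$ hit all these
    $h$-element sets (Lemma~\ref{l:hitting}). Let $D$ hold the output of $\Solve(H',3h)$.
  \item\label{s:extend}
    For each $s\in H$, run $3h$ Bellman-Ford steps with initial labels $0$ at $s$, $D(s,z)$ at each
    $z\in H'\setminus\{s\}$, and $\infty$ elsewhere. Return the final labels as the distances from $s$. Do the
    same in the reversed graph, with $D(z,s)$ in place of $D(s,z)$, for the distances to $s$.
\end{enumerate}
\end{minipage}}
\medskip

All runs within one step are executed in parallel. If step~\ref{s:extend} produces two values for the same
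ordered pair, we keep the one from the forward run. We first verify steps~\ref{s:base} and~\ref{s:extend}.

\begin{lemma}\label{l:base}
  If $H$ is an $h$-hub set, then step~\ref{s:base} gives $D(s,t)=\dist(s,t)$ for all $s,t\in H$.
\end{lemma}
\begin{proof}
  Let $K$ be the complete digraph on $H$ in which $st$ has length $\dist^{3h}(s,t)\geq\dist(s,t)$. No
  $s\to t$ path in $K$ is shorter than $\dist(s,t)$, and the squarings compute the distances in $K$. It remains
  to find an $s\to t$ path of length $\dist(s,t)$ in $K$ whenever $\dist(s,t)<\infty$. We use induction on
  $\hop(s,t)$. If $\hop(s,t)\leq 3h$, the edge $st$ will do. Otherwise, reroute hops $h+1,\ldots,2h$ of a
  shortest $s\to t$ path. The new path has an interior vertex $z\in H$, and we apply the induction hypothesis
  to $(s,z)$ and $(z,t)$.
\end{proof}

\begin{lemma}\label{l:extend}
  If $H'$ is a $3h$-hub set and $D$ agrees with $\dist$ on $(H\times H')\cup(H'\times H)$, then
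  step~\ref{s:extend} returns the correct distances.
\end{lemma}
\begin{proof}
  By symmetry, it suffices to consider the forward run for some $s\in H$. Its initial label is $\dist(s,z)$ at
  each $z\in H'\cup\{s\}$ and $\infty$ elsewhere. By~\eqref{e:bf}, the final label of $v$ is
  \[
    \min_{z\in H'\cup\{s\}}\bigl(\dist(s,z)+\dist^{3h}(z,v)\bigr)\ \geq\ \dist(s,v).
  \]
  Let $\dist(s,v)<\infty$. If $\hop(s,v)\leq 3h$, then $z=s$ gives equality. Otherwise, reroute the last $3h$
  hops of a shortest $s\to v$ path through some $z\in H'$. This $z$ gives equality.
\end{proof}

\subsection{Deterministic Construction of Hubs}

It remains to show that $H'$ is a hub set, that it is small, and that it can be found quickly.

\begin{lemma}\label{l:hubs}
  If $H$ is an $h$-hub set, then $H'$ is a $3h$-hub set.
\end{lemma}
\begin{proof}
  Let $\hop(u,v)=3h$. Take a shortest $u\to v$ path, and reroute its first $h$ hops through some $s\in H$ and
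  its last $h$ hops through some $t\in H$. If $H'=H$, we are done. Otherwise, note that
  $h\leq\hop(s,t)\leq 3h$. By the upper bound, $P_{st}$ is a shortest path. It is therefore simple, and by the
  lower bound it has more than $h$ vertices. So $H'$ meets $P_{st}$. Exchanging the part between $s$ and $t$
  for $P_{st}$ gives a shortest $u\to v$ path that meets $H'$.
\end{proof}

The last lemma does not involve the graph.

\begin{lemma}\label{l:hitting}
  Let $1\leq h\leq n$, and let $A_1,\ldots,A_N$ be $h$-element subsets of $\{1,\ldots,n\}$, where $N\leq n^2$.
  A set of size $\Ot(n/h)$ meeting every $A_i$ can be found deterministically with $\Ot(Nh^2+n)$ work and
  $\polylog n$ depth.
\end{lemma}
\begin{proof}
  Assume $N\geq 1$. Let $Q=\lceil (h\log n)/c\rceil$, and let $\mathcal{P}$ be the set of primes in $(Q,2Q]$. By
  Fact~\ref{f:primes}, $|\mathcal{P}|\geq h\log n/\log Q$. For $p\in\mathcal{P}$ and $0\leq r<p$, the
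  \emph{class} $(p,r)$ consists of the $v\in\{1,\ldots,n\}$ with $v\equiv r\pmod p$. There are at most
  $2Q|\mathcal{P}|$ classes, each with at most $n/Q+1$ elements.

  Fix $A_i$, and let $x_p$ be the number of unordered pairs of its elements that are congruent modulo~$p$. Then
  $A_i$ meets at least $h-x_p$ classes modulo $p$. The difference of two distinct elements is less than~$n$, so
  it has at most $\log n/\log Q\leq|\mathcal{P}|/h$ divisors in $\mathcal{P}$. Hence the number of classes that
  $A_i$ meets is at least
  \[
    \sum_{p\in\mathcal{P}}(h-x_p)\ \geq\ h|\mathcal{P}|-\binom{h}{2}\frac{|\mathcal{P}|}{h}
    \ \geq\ \frac{h|\mathcal{P}|}{2}.
  \]
  This is at least an $\varepsilon$ fraction of all classes, where $\varepsilon=h/(4Q)=\Theta(1/\log n)$. By
  double counting, for any subfamily of the sets $A_i$, some class meets at least an $\varepsilon$ fraction of
  its members.

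  Now proceed in rounds. In each round, add to the output the class that meets the most remaining sets, and
  discard those sets. After $j$ rounds at most $(1-\varepsilon)^jN$ sets remain, so there are $O(\log^2 n)$
  rounds. The output has $O((n/Q+1)\log^2 n)=\Ot(n/h)$ elements.

  To implement a round, list the triples $(p,\ a\bmod p,\ i)$ for all remaining $A_i$, all $a\in A_i$, and all
  $p\in\mathcal{P}$. There are at most $NhQ=\Ot(Nh^2)$ of them. Remove duplicates and select the most frequent
  pair of first two coordinates. Updating the output and the family takes $\Ot(n+Nh)$ work. The set
  $\mathcal{P}$ is found once, by trial division, with $\Ot(Q^2)=\Ot(h^2)$ work. Each of these operations has
  $\polylog n$ depth.
\end{proof}

We can now prove the theorem.

\tapsp*
\begin{proof}
  Call $\Solve(V,1)$. The parameter $h$ takes the values $1,3,9,\ldots$, and the last call has $d\leq h<3d$. So
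  there are $O(\log n)$ calls, and their values of $h$ sum to $O(d)$.

  \emph{Cost.} Every call has $|H|=\Ot(n/h)$. This is trivial for the first call. For the others it follows from
  Lemma~\ref{l:hitting}, whose size bound does not depend on the previous hub set. In one call,
  steps~\ref{s:explore} and~\ref{s:extend} perform $O(|H|h)=\Ot(n)$ Bellman-Ford steps. Tracing the at most
  $|H|^2$ paths and hitting them takes $\Ot(|H|^2h^2+n)=\Ot(n^2)$ work. Thus each call uses $\Ot(nm)$ work and
  $\Ot(h)$ depth, apart from its recursive call and step~\ref{s:base}. The latter runs once, with
  $\Ot(|H|^3)=\Ot((n/d)^3)$ work and $\polylog n$ depth. Summing over the calls gives the claimed bounds. They
  hold whether or not $G$ has a negative cycle.

  \emph{Correctness.} Suppose $G$ has no negative cycle. By Lemma~\ref{l:hubs} and induction from the first call,
  in every call $H$ is an $h$-hub set and $H'$ is a $3h$-hub set. By Lemmas~\ref{l:base} and~\ref{l:extend} and
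  induction from the last call, every call returns correct distances. In particular, the first call returns all
  of them. To obtain the paths as well, choose for each $s$ and each $v\neq s$ reachable from $s$ an edge $uv$
  with $\dist(s,u)+\len(uv)=\dist(s,v)$. Then $\hop(s,u)=\hop(s,v)-1$, so the edges chosen for $s$ form a
  shortest path tree.

  \emph{Negative cycles.} Let $D^*$ be the matrix returned by the first call. We test whether
  $D^*(s,v)\leq D^*(s,u)+\len(uv)$ for all $s\in V$ and $uv\in E$, and report a negative cycle if not. Without a
  negative cycle, $D^*=\dist$ and the test passes. Suppose a negative cycle $C$ goes through~$s$. The entry
  $D^*(s,s)$ is finite, because it starts at $0$ in step~\ref{s:extend} and never increases. If the test passed,
  chaining its inequalities around $C$ would give $D^*(s,s)\leq D^*(s,s)+\len(C)$, contradicting $\len(C)<0$.
  The test and the choice of trees take $\Ot(nm)$ work and $\polylog n$ depth.
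\end{proof}

\end{document}
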